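\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\bull}{\bullet}
\newcommand{\T}{\mathsf{Z}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\inprod}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Tot}{Tot}

\title{Descent for gauge conditions in the Batalin--Vilkovisky formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

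\begin{abstract}
Getzler and Pohorence attach a partition function to local gauge conditions
that agree up to coherent isotopy on the overlaps of an open cover. We replace
the cover by an arbitrary simplicial odd symplectic supermanifold, evaluate the
partition function, and determine when it can be normalized. Over a
supermanifold, we glue the local gauge conditions into a single Lagrangian
submanifold with the same partition function. Over an orbifold, this can be
impossible.
\end{abstract}

\maketitle

A gauge condition in the Batalin--Vilkovisky formalism is a Lagrangian
submanifold of an odd symplectic supermanifold. The natural gauge conditions
are often defined on only part of the space of fields. To deal with this,
Getzler and Pohorence \cite{GP} introduced flexible Lagrangian submanifolds of a
simplicial odd symplectic supermanifold $M_\bull$. Their main theorem
\cite[Theorem~5.2]{GP} treats the case where $M_\bull$ is the \v{C}ech nerve of
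an open cover. It gives a closed linear form $\T$ on the Thom--Whitney complex
of half-forms, whose values on observables are invariant under isotopy. This
case leaves out, for instance, the quotient by a discrete group of gauge
transformations. The theorem also leaves open what the values of $\T$ are.

We construct $\T$ for every $M_\bull$ (Theorem~\ref{main}). The partition of
unity is replaced by a \textbf{weight}, which is a cycle made of differential
forms on the bodies $X_k$ of the supermanifolds $M_k$. We evaluate $\T$ on all
cocycles, and find that it depends on the flexible Lagrangian only through its
body.

If $X_\bull$ lies over a manifold or an orbifold $Q$, the weight should be
normalized so that every point of $Q$ is counted once. For oriented $Q$, we show
that this is possible if and only if there is any continuous closed linear form
at all that extends integration over $Q$. When $Q$ is also compact and
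connected, the condition is that its top cohomology class survive in $X_\bull$
(Theorem~\ref{criterion}). Normalized weights exist, and all give the same
partition function, for hypercovers, for proper \'etale groupoids, and for their
higher analogues with finite homotopy groups (Theorem~\ref{existence}). They do
not exist for a nontrivial $\Z$-gerbe on the two-sphere.

The strongest form of descent would produce an actual Lagrangian submanifold
from the local ones. We prove that this holds for every cover or hypercover of a
supermanifold $M$: each flexible Lagrangian has the same partition function as a
Lagrangian submanifold of $M$, given by an explicit formula
(Theorem~\ref{glue}). It follows that a homology class of the body of $M$ is a
complete invariant of the partition function. In the last section, we show that
the gluing theorem is false for orbifolds. All of these results concern
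finite-dimensional supermanifolds.

For a single Lagrangian, the reduction to the body is due to Schwarz
\cite{Schwarz}, and Section~\ref{splittings} is a version of his normal forms
with parameters. As in \cite{GP}, we rely on the homotopy formula of Mikhailov
and Schwarz \cite{MS}. \v{S}evera \cite{Severa} has recently derived this formula
by lifting a family of Lagrangians to one Lagrangian in a larger space; our
glued Lagrangian is a reduction of his lift. For \'etale groupoids, the complex
in which weights live is that of Crainic and Moerdijk \cite{CM}, and integration
of differential forms over orbifolds by means of cut-off functions is standard
\cite{Behrend}. We use Dupont's simplicial de Rham theory \cite{Dupont}, and
pull back simplicial forms along a partition of unity as in \cite{DL}.

\section*{Convention}

Supermanifolds are real and smooth, with Hausdorff second countable bodies, and
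supports are subsets of the body. Half-forms and the differential forms acting
on them have complex coefficients, and $\hbar$ is a nonzero number. We forget
the ghost number, except for a remark in Section~\ref{gluing}. Differentials are
odd symbols in the sign rule, and a form is called fermionic if it changes sign
when all the odd coordinates do. Repeated coordinate indices are summed.

Simplicial objects are only required to have face maps. Ignoring degeneracies
enlarges the Thom--Whitney complex, so the linear forms that we construct
restrict to the complex used in \cite{GP}.

\section{Families of Lagrangian submanifolds}

In this section, we fix notation and recall the homotopy formula.

Let $M$ be an odd symplectic supermanifold of dimension $n|n$, with body $X$. On
any supermanifold, $J$ denotes the ideal generated by the odd functions. We use
Darboux charts in which the $x^a$ are even, the $\xi_a$ are odd, and
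$\om=d(dx^a\,\xi_a)$. Such a chart gives a generator $[dx]$ of the bundle
$\Om^{1/2}$ of half-forms, and the operator
\begin{equation*}
  \Delta\bigl(f\,[dx]\bigr)=\frac{\p^2f}{\p x^a\p\xi_a}\,[dx]
\end{equation*}
is independent of the chart \cite{Khudaverdian}. Under a change of chart, $[dx]$
is multiplied modulo $J$ by the Jacobian determinant on $X$, and
$\xi_n\dots\xi_1$ by its inverse. Hence
\begin{equation*}
  u=\xi_n\dots\xi_1\,[dx]
\end{equation*}
is a globally defined half-form, and $\Delta u=0$.

Let $P$ be one of the parameter spaces $\Delta^k$ or $[0,1]\times\Delta^k$, with
coordinates $t^i$ and de Rham differential $\delta$. Let $\Om^{1/2}(M;P)$ be the
space of differential forms on $P$ with values in half-forms on $M$. Its
differential is $D=\delta+\hbar\Delta$.

A \textbf{family of Lagrangians} is a submanifold $\Lambda\subset P\times M$,
closed as a subset, whose projection to $P$ is a submersion with Lagrangian
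fibres $L_t$. We suppose that these have dimension $d|c$, where $c=n-d$, and that
the fibres of the body $W\subset P\times X$ of $\Lambda$ are oriented,
continuously in $t$.

A closed fermionic one-form $\beta$ is the differential of a unique odd
function, also in the presence of parameters. Uniqueness holds because a locally
constant odd function vanishes. Locally the primitive is $E^{-1}(E\inprod\beta)$,
where $E$ is the Euler vector field of the odd coordinates. In particular, it
lies in $J^3$ if $\beta$ has order at least $3$ in the odd coordinates and their
differentials. Applying this to the restriction to $L_t$ of a local fermionic
primitive of $\om$, we see that there is a unique one-form $\eta=dt^i\,\eta_i$ on
$\Lambda$, with $\eta_i$ odd, such that
\begin{equation}
  \label{eta}
  \om|_\Lambda=-d\eta .
\end{equation}
For example, $\eta=\delta\Psi$ for the family $\xi_a=\p\Psi(t,x)/\p x^a$.

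For $\sigma\in\Om^{1/2}(M;P)$ of compact support, put
\begin{equation*}
  \I(\sigma)=\int_{L_t}e^{-\eta/\hbar}\,\sigma\in\Om(P) .
\end{equation*}
The differentials $dt^i$ are moved to the left before integrating. The sign of
the Berezin integral is fixed as follows: over the Lagrangian
\begin{equation}
  \label{standard}
  x^1=\dots=x^c=\xi_{c+1}=\dots=\xi_n=0 ,
\end{equation}
the integral of $f(x)\,\xi_c\dots\xi_1[dx]$ equals $\int f\,dx^{c+1}\dots dx^n$.

\begin{theorem}[Mikhailov and Schwarz \cite{MS}]
  \label{MS}
  $\delta\,\I(\sigma)=\I(D\sigma)$.
\end{theorem}

This form of the statement is \cite[Theorem~4.1]{GP}. The proof is local on
$P\times M$, so it applies to families that are not products; see also
\cite[Section~4]{Severa}.

\section{Splittings}
\label{splittings}

In this section, we identify half-forms with differential forms in such a way
that $\I$ becomes integration over the body.

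A \textbf{splitting} of $M$ over $P$ is a family $\theta$ of one-forms on $M$
which, near each point of $P\times X$, equals $dx^a\,\xi_a$ for some smooth
family of Darboux charts. The vector field $E=\xi_a\,\p/\p\xi_a$ is characterized
by $E\inprod\om=\theta$, and so is globally defined. Every function $f$ on
$P\times X$ has a unique lift $\tilde f$ to $P\times M$ with $E\tilde f=0$. Thus
a splitting is a family of identifications of $M$ with $\Pi T^*X$. It is
\textbf{adapted} to $\Lambda$ if it restricts to zero on every $L_t$.

\begin{lemma}
  \label{torsor}
  If $\theta$ is a splitting, then the splittings are the forms $\theta+d_Mh$,
  where $h$ is an odd section of $J^3$ on $P\times M$.
\end{lemma}
\begin{proof}
  Let $\theta'=dx'^a\,\xi'_a$ be another splitting. After a point transformation,
  we may assume that $x'\equiv x$ modulo $J^2$. Comparing the two expressions for
  $\om$ gives $\xi'\equiv\xi$ modulo $J^3$. The closed form $\theta'-\theta$
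  therefore has order at least $3$, and its primitive lies in $J^3$.

  Conversely, let $\theta'=\theta+d_Mh$, and define $E'$ by
  $E'\inprod\om=\theta'$. Like $E$, it acts on $J^j/J^{j+1}$ as multiplication by
  $j$, so it is diagonalizable on functions. Let $x'$ be the component of $x$
  with eigenvalue $0$, and $\zeta$ the component of $\xi$ with eigenvalue $1$.
  These are coordinates, and $E'=\zeta_a\,\p/\p\zeta_a$. Since
  $E'\inprod\theta'=0$ and $\mathcal{L}_{E'}\theta'=\theta'$, we have
  $\theta'=dx'^a\,\xi'_a$ with $\xi'$ linear in $\zeta$. Since $d_M\theta'=\om$ is
  non-degenerate, $(x',\xi')$ is a Darboux chart.
\end{proof}

\begin{lemma}
  \label{extension}
  Let $\Lambda$ be a family of Lagrangians, possibly empty. Adapted splittings
  over the facets of $P$ that agree on intersections extend to an adapted
  splitting over $P$.
\end{lemma}
\begin{proof}
  Work first near a point of $P\times X$, with the splitting
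  $\theta_0=dx^a\,\xi_a$ of a family of Darboux charts. If the point lies on $W$,
  choose the charts so that $W=\{x^1=\dots=x^c=0\}$. Since $L_t$ is Lagrangian, we
  then have
  \begin{equation}
    \label{order}
    x^a|_\Lambda\in J^2\quad(a\le c), \qquad \xi_a|_\Lambda\in J^3\quad(a>c) .
  \end{equation}
  The restriction of $-\theta_0$ to the fibres thus has a primitive
  $h_\Lambda\in J^3$, and $\theta_0+d_Mh$ is adapted precisely when
  $h|_\Lambda=h_\Lambda$. The splitting given over a facet $F$ is
  $\theta_0+d_Mh_F$. By the uniqueness of primitives, the functions $h_F$ and
  $h_\Lambda$ agree on intersections.

  Choose coordinates in which $\Lambda$ and the facets through our point are
  coordinate subspaces. Let $r_1,\dots,r_m$ be the commuting operators that set
  the corresponding coordinates to zero; they preserve $J^3$ and parity. The
  expression $\bigl(1-\prod_i(1-r_i)\bigr)h$ involves only the prescribed
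  restrictions of $h$, and defines a common extension of them. This solves the
  problem locally.

  Two local solutions differ by $d_Mh$, where $h$ is an odd section of $J^3$
  vanishing on $\Lambda$ and over the facets. Such sections form a fine sheaf, so
  the local solutions may be patched together.
\end{proof}

Given a splitting, let $f\in C^\infty(P\times X)$ act on $\Om^{1/2}(M;P)$ by
multiplication by $\tilde f$, and let $df$ act by $[D,\tilde f]$. In a family of
Darboux charts, $dt^i$ acts by multiplication, and $dx^a$ acts by
\begin{equation}
  \label{action}
  \delta x^a+\hbar\,\p/\p\xi_a .
\end{equation}
The operators $[D,\tilde f]$ obey the chain rule and commute with every
$\tilde g$. Taking the commutator of this last relation with $D$ shows that they
anticommute with each other. We obtain an action of $\Om(P\times X)$, written
$a\cdot\sigma$, with
\begin{equation*}
  D(a\cdot\sigma)=da\cdot\sigma+(-1)^{\deg a}\,a\cdot D\sigma .
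\end{equation*}

\begin{proposition}
  \label{fourier}
  The map $a\mapsto a\cdot u$ is an isomorphism of complexes from
  $\Om(P\times X)$ to $\Om^{1/2}(M;P)$, and it preserves supports. If the
  splitting is adapted to $\Lambda$ and $a$ has compact support, then
  \begin{equation*}
    \I(a\cdot u)=\hbar^d\int_{W/P}a .
  \end{equation*}
\end{proposition}
\begin{proof}
  The map is a chain map since $Du=0$. Modulo the nilpotent ideal generated by
  the $dt^i$, it takes the monomials in the $dx^a$ to nonzero multiples of the
  complementary monomials in the $\xi_a$, times $[dx]$. Hence it is an
  isomorphism of sheaves.

  Both sides of the formula are linear over $\Om(P)$. We may suppose that $a$ is
  supported in a chart in which $W=\{x^1=\dots=x^c=0\}$, and is a function $f$
  times a monomial in the $dx^b$. As the splitting is adapted, $E$ is tangent to
  $\Lambda$. The functions $x^a$ and $\xi_a$ have eigenvalues $0$ and $1$, so those
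  in \eqref{order} vanish. Thus $\Lambda$ is given by \eqref{standard}.

  Suppose that the monomial contains $dx^b$ with $b\le c$. Then the right side
  vanishes. So does the left side, since by Theorem~\ref{MS},
  \begin{equation*}
    \I\bigl([D,x^b]\rho\bigr)=\delta\,\I(x^b\rho)-\I(x^bD\rho)=0 .
  \end{equation*}
  Otherwise, expand $a\cdot u$ using \eqref{action}. A term in which the
  derivative $\p/\p\xi_b$ is missing for some $b>c$ is divisible by $\xi_b$, and
  vanishes on $\Lambda$. Only $a=f\,dx^{c+1}\dots dx^n$ contributes, and it
  contributes $\hbar^d\tilde f\,\xi_c\dots\xi_1[dx]$. On $\Lambda$, this is
  annihilated by the odd functions $\eta_i$, so $e^{-\eta/\hbar}$ may be replaced
  by $1$. The formula follows.
\end{proof}

\section{The partition function}

A simplicial odd symplectic supermanifold $M_\bull$ consists of odd symplectic
supermanifolds $M_k$ of dimension $n|n$, and \'etale face maps
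$d_i:M_k\to M_{k-1}$ that preserve the symplectic forms and satisfy the
simplicial identities. Call a sequence of objects on $\Delta^k\times M_k$, or on
$\Delta^k\times X_k$, \textbf{compatible} if the restriction of the $k$th object
to the $i$th facet is the pull-back of the $(k-1)$st along $d_i$.

A \textbf{flexible Lagrangian} is a compatible sequence of families
$\Lambda_k\subset\Delta^k\times M_k$, with bodies $W_k$. It is \textbf{ordinary}
if these families are constant. The flexible Lagrangians of \cite{GP} are those
in which $\Lambda_k$ is the image of a product $L_k\times\Delta^k$. (We read their
definition as it is used in their proof: the families are proper and oriented,
and each face is the whole of the pull-back.)

The compatible sequences $\sigma_k\in\Om^{1/2}(M_k;\Delta^k)$ form the
Thom--Whitney complex $\Tot\Om^{1/2}(M_\bull)$. The compatible sequences
$a_k\in\Om(\Delta^k\times X_k)$ form Dupont's complex $\Tot\Om(X_\bull)$, which
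computes the cohomology of the realization $|X_\bull|$ \cite{Dupont}. To keep
track of supports, fix a locally compact Hausdorff space $Q$ and continuous maps
$\pi:X_k\to Q$ commuting with the face maps. We write $\Tot_c$ for the sequences
supported over a compact subset of $Q$. One may always take $Q$ to be a point; for
a \v{C}ech nerve, the natural choice is the body of the supermanifold being
covered.

By Lemma~\ref{extension} and induction on $k$, there is a compatible sequence of
splittings of $M_k$ over $\Delta^k$, and it may be chosen adapted to a given
flexible Lagrangian. In the same way, any two compatible sequences are joined by
one over $[0,1]\times\Delta^k$. By Proposition~\ref{fourier}, each gives an
isomorphism
\begin{equation}
  \label{iso}
  \Tot_c\Om(X_\bull)\longrightarrow\Tot_c\Om^{1/2}(M_\bull), \qquad
  a\longmapsto a\cdot u .
\end{equation}
If $\sigma=a\cdot u$ is a cocycle, the cohomology class of $a$ does not depend on
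the splittings. Indeed, splittings over $[0,1]\times\Delta^k$ express $\sigma$ by
a closed form on $[0,1]\times\Delta^\bull\times X_\bull$, and its restrictions to
the two ends are cohomologous. We denote this class by $[\sigma]$.

A form on $X_k$ whose support is proper over $Q$ may be pushed forward along
$d_i$ by summing over the fibres. Put $\p=\sum_i(-1)^i(d_i)_!$, with $\p=0$ on
$X_0$. Let $\CC^j$ be the space of sequences $v_k\in\Om^{j+k}(X_k)$ with supports
proper over $Q$. This is a complex, with differential
\begin{equation*}
  (v_k)\longmapsto\bigl(dv_k-(-1)^j\,\p v_{k+1}\bigr) .
\end{equation*}

\begin{definition}
  A \textbf{weight} is a cocycle in $\CC^0$, that is, a sequence of forms
  $w_k\in\Om^k(X_k)$, with supports proper over $Q$, such that
  $dw_k=\p w_{k+1}$.
\end{definition}

\begin{theorem}
  \label{main}
  Let $M_\bull$ be any simplicial odd symplectic supermanifold, with a flexible
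  Lagrangian of dimension $d|n-d$, a weight $w$, and compatible splittings. The
  linear form
  \begin{equation*}
    \T(\sigma)=\sum_{k=0}^n(-1)^k\int_{\Delta^k}\I(w_k\cdot\sigma_k)
  \end{equation*}
  on $\Tot_c\Om^{1/2}(M_\bull)$ is closed: $\T(D\sigma)=0$. If $\sigma$ is a
  cocycle, then $\T(\sigma)$ is independent of the splittings, and depends on $w$
  only through its cohomology class. For any representative $a$ of $[\sigma]$, it
  is given by
  \begin{equation}
    \label{value}
    \T(\sigma)=\hbar^d\sum_{k=0}^n(-1)^k\int_{W_k}w_k\wedge a_k .
  \end{equation}
\end{theorem}
\begin{proof}
  For $v\in\Om^j(X_k)$ with support proper over $Q$, write
  $\langle v,\sigma\rangle=\int_{\Delta^k}\I(v\cdot\sigma_k)$. Since $d_i$ is
  \'etale and all of the data are compatible, the restriction of
  $\I(v\cdot\sigma_k)$ to the $i$th facet is $\I((d_i)_!v\cdot\sigma_{k-1})$.
  Theorem~\ref{MS} and Stokes's Theorem give
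  \begin{equation}
    \label{stokes}
    \langle dv,\sigma\rangle+(-1)^j\langle v,D\sigma\rangle
    =\langle\p v,\sigma\rangle .
  \end{equation}
  Hence
  \begin{equation*}
    \T(D\sigma)=\sum_k\bigl(\langle\p w_k,\sigma\rangle
    -\langle dw_k,\sigma\rangle\bigr)=0 .
  \end{equation*}

  Now let $D\sigma=0$. If $w_k=dv_k+\p v_{k+1}$ is a coboundary, then by
  \eqref{stokes},
  \begin{equation*}
    \T(\sigma)=\sum_k(-1)^k\bigl(\langle\p v_k,\sigma\rangle
    +\langle\p v_{k+1},\sigma\rangle\bigr)=0 .
  \end{equation*}

  Next, take compatible splittings over $[0,1]\times\Delta^k$, and pull back
  $\sigma_k$ and $\Lambda_k$ to this parameter space. Put
  \begin{equation*}
    z_k(\lambda)=\int_{\{\lambda\}\times\Delta^k}\I(w_k\cdot\sigma_k), \qquad
    c_k=\int_{[0,1]\times\Delta^k}\I(dw_k\cdot\sigma_k) .
  \end{equation*}
  Stokes's Theorem and the equation $\p w_k=dw_{k-1}$ give
  \begin{equation}
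    \label{telescope}
    z_k(1)-z_k(0)=c_k+c_{k-1} ,
  \end{equation}
  where $c_{-1}=c_n=0$. The alternating sum over $k$ vanishes, so $\T(\sigma)$ is
  independent of the splittings.

  We may therefore take the splittings to be adapted. Since $\T$ is closed, we
  may replace $\sigma$ by $a\cdot u$. Formula \eqref{value} now follows from
  Proposition~\ref{fourier}.
\end{proof}

Let $M_\bull$ be the \v{C}ech nerve of a locally finite cover of $M$, and pull
back the splittings from $M$. A partition of unity $\{\varphi_\alpha\}$ on $X$
defines a weight
\begin{equation*}
  w_{\alpha_0\dots\alpha_k}=\frac{1}{k+1}\sum_{i=0}^k(-1)^i\,\varphi_{\alpha_i}\,
  d\varphi_{\alpha_0}\dots\widehat{d\varphi_{\alpha_i}}\dots d\varphi_{\alpha_k} .
\end{equation*}
This form acts by the operator $\Phi_{\alpha_0\dots\alpha_k}$ that \cite{GP}
associates to the partition of unity $\{\tilde\varphi_\alpha\}$, so $\T$ is
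exactly their linear form. By \cite[Corollary~5.3]{GP}, other partitions of unity
give the same values on observables.

Compactness of the support was used only along the Lagrangians. It suffices that
$\sigma$ be supported over a closed subset of $Q$ that meets the closure of
$\bigcup_k\pi(W_k)$ in a compact set.

\section{Normalized weights}

In this section, $Q$ is an effective orbifold of dimension $n$, for example a
manifold. We assume that each point of $X_0$ has a neighbourhood $V$ on which
$\pi$ is an orbifold chart $V\to V/\Gamma$ centred at that point. The same is then
true of $X_k$, and the fibre $K_q=\pi^{-1}(q)$ is a simplicial set.

Summation over the fibres of regular points defines a push-forward $\pi_!$ from
properly supported forms on $X_0$ to forms on $Q$. On a form supported in a chart,
it is the sum of the translates by $\Gamma$. We have $\pi_!\p=0$, so $\pi_!w_0$ is
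locally constant for any weight $w$. Call $w$ \textbf{normalized} if
$\pi_!w_0=1$.

Suppose that $M_\bull$ lies over a supermanifold $M$ with body $Q$, and that the
splittings, the Lagrangian and the half-form are all pulled back from $M$. Then
the terms with $k>0$ in Theorem~\ref{main} contain no $dt^i$, and vanish. For a
normalized weight, we are left with
\begin{equation*}
  \T(\pi^*\sigma)=\int_L\sigma ,
\end{equation*}
so that $\T$ extends the Batalin--Vilkovisky integral.

\begin{theorem}
  \label{existence}
  If every fibre $K_q$ has the rational homology of a point, then normalized
  weights exist, and any two are cohomologous. Every flexible Lagrangian of
  $M_\bull$ thus has a canonical partition function on the cohomology of
  $\Tot_c\Om^{1/2}(M_\bull)$.
\end{theorem}
\begin{proof}
  Applying the definition of $\CC$ to the open subsets of $Q$, we obtain a complex
  of fine sheaves. The stalk of $\CC^j$ at $q$ is the direct sum, over all $k$ and
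  all $k$-simplices $x$ of $K_q$, of the spaces of germs of $(j+k)$-forms at $x$.
  By the Poincar\'e lemma,
  \begin{equation}
    \label{stalk}
    H^j(\CC_q)=H_{-j}(K_q;\C) .
  \end{equation}
  The chain map $v\mapsto\pi_!v_0$ from $\CC$ to the de Rham complex of $Q$ takes
  the class of a vertex of $K_q$ to the constant $|\Gamma|$. Under our hypothesis,
  it is a quasi-isomorphism on stalks.

  Its cone is an exact complex of fine sheaves. Although this complex is not
  bounded below, $Q$ has finite cohomological dimension, so dimension shifting
  shows that its global sections are also exact. Hence $w\mapsto\pi_!w_0$
  identifies the cohomology classes of weights with the locally constant
  functions on $Q$.
\end{proof}

The hypothesis holds whenever the fibres are connected and have finite homotopy
groups. For a hypercover they are contractible. For the nerve of a proper
\'etale groupoid, with orbit space $Q$, they are classifying spaces of finite
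groups.

We now drop all hypotheses on the fibres. If $Q$ is oriented, the bodies
$X_k\subset M_k$ themselves form an ordinary Lagrangian of dimension $n|0$, to
which every splitting is adapted. Condition (ii) below asks only that the integral
over this one Lagrangian have a closed extension. We call a linear form
continuous if, on the sequences supported over any fixed compact subset of $Q$, it
is continuous for $C^\infty$ convergence on compact subsets of each
$\Delta^k\times X_k$.

\begin{theorem}
  \label{criterion}
  Let $Q$ be oriented, and fix compatible splittings. The following are
  equivalent:
  \begin{enumerate}
  \item[(i)] there is a normalized weight;
  \item[(ii)] there is a continuous closed linear form $\T$ on
    $\Tot_c\Om^{1/2}(M_\bull)$ such that $\T(\pi^*\nu\cdot u)=\hbar^n\int_Q\nu$
    for all $\nu\in\Om^n_c(Q)$.
  \end{enumerate}
  If $Q$ is compact and connected, continuity may be omitted from \textup{(ii)},
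  and these conditions are equivalent to
  \begin{enumerate}
  \item[(iii)] the map $\pi^*:H^n(Q;\C)\to H^n(|X_\bull|;\C)$ is nonzero.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If (i) holds, Theorem~\ref{main} and Proposition~\ref{fourier}, applied to the
  Lagrangian $X_\bull$, give (ii).

  For the converse, we use the chain map $\mathcal{E}$ from the total complex of
  $\Om^*(X_\bull)$ to $\Tot\Om(X_\bull)$ defined by Whitney forms \cite{Dupont}.
  It is continuous, preserves supports over $Q$, and takes the form $\pi^*\nu$ on
  $X_0$ to the sequence $\pi^*\nu$. The linear form
  \begin{equation*}
    b\longmapsto\hbar^{-n}\,\T\bigl(\mathcal{E}(b)\cdot u\bigr), \qquad
    b\in\Om^{n-k}(X_k),
  \end{equation*}
  is integration against a $k$-form $w'_k$ with distributional coefficients. By
  continuity, the support of $w'_k$ is proper over $Q$. Since $\T$ is closed, we
  have $dw'_k=\p w'_{k+1}$ after adjusting the signs of the $w'_k$, $k>0$.
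  Condition (ii) also gives $\pi_!w'_0=1$.

  Thus $w'$ is a cocycle in the distributional version of $\CC$. The Poincar\'e
  lemma for currents shows that this complex of fine sheaves also satisfies
  \eqref{stalk}. As in the last proof, it has the same global cohomology as $\CC$.
  Hence $w'$ is cohomologous to a smooth weight $w$, and
  $\pi_!w_0=\pi_!w'_0=1$.

  Now let $Q$ be compact and connected, and let $\int_Q\nu=1$. If $\pi^*\nu$ is
  exact, then every closed linear form vanishes on $\pi^*\nu\cdot u$. So (ii)
  implies (iii), even without continuity. Finally,
  $\CC^j=\bigoplus_k\Om_c^{j+k}(X_k)$. Integration maps the total complex of
  $\Om^*(X_\bull)$ to the dual of $\CC$, shifted by $n$. This map is a
  quasi-isomorphism for each $k$ by Poincar\'e duality, and only finitely many $k$
  occur in each degree. Therefore $H^n(|X_\bull|;\C)$ is the dual of $H^0(\CC)$.
  If (iii) holds, some weight satisfies $\int_Q(\pi_!w_0)\,\nu\ne0$. The function
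  $\pi_!w_0$ is then a nonzero constant, and dividing by it gives (i).
\end{proof}

These conditions can fail. Take a good cover $\{U_\alpha\}$ of $Q=S^2$, and an
alternating integral \v{C}ech cocycle $e_{\alpha\beta\gamma}$ representing a
generator of $H^2(S^2;\Z)$. Consider the \'etale groupoid with objects
$\coprod U_\alpha$, arrows $\coprod U_{\alpha\beta}\times\Z$, and composition
\begin{equation*}
  (x,m)_{\alpha\beta}\,(x,m')_{\beta\gamma}
  =(x,m+m'+e_{\alpha\beta\gamma})_{\alpha\gamma} .
\end{equation*}
Let $X_\bull$ be its nerve, and $M_\bull=\Pi T^*X_\bull$. The locally constant
function $m$ on $X_1$ has coboundary $-e$, so (iii) fails. No closed linear form
extends the integral over the zero section of $\Pi T^*S^2$. In particular,
\cite[Theorem~5.2]{GP} has no normalized extension to all \'etale groupoids.

\section{Gluing a flexible Lagrangian}
\label{gluing}

In this section, we turn a flexible Lagrangian over a supermanifold $M$ into a
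Lagrangian submanifold of $M$. We take $Q=X$, and all weights are normalized.

We call $M_\bull$ a \textbf{hypercover} of $M$ if there is an \'etale symplectic
map $\pi:M_0\to M$ with $\pi d_0=\pi d_1$, such that for all $x\in X$ and $k\ge0$,
every simplicial map $\p\Delta^k\to K_x$ extends to $\Delta^k$. The fibres $K_x$
are then contractible. \v{C}ech nerves are hypercovers.

For a locally finite cover $\{U_\alpha\}$ with a countable, totally ordered index
set, the \textbf{ordered nerve} $\CU_\bull$ is the part of the \v{C}ech nerve
indexed by the sequences $\alpha_0<\dots<\alpha_k$. Its fibres are simplices, so
Theorem~\ref{existence} applies to it. The next lemma is the usual refinement
argument of \v{C}ech theory \cite{Godement}.

\begin{lemma}
  \label{refine}
  Every hypercover of $M$ receives a simplicial map, over $M$, from an ordered
  nerve.
\end{lemma}
\begin{proof}
  Sections of an \'etale map lift uniquely from the bodies. Suppose that we have a
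  locally finite cover, and sections $U_{\alpha_0\dots\alpha_j}\to X_j$ for all
  sequences of indices with $j<k$, commuting with the face maps. Choose a cover
  $\{U'_\alpha\}$ with $\overline{U'_\alpha}\subset U_\alpha$.

  Given $x\in X$, there are finitely many sequences $\alpha_0\dots\alpha_k$ with
  $x\in\bigcap_i\overline{U'_{\alpha_i}}$. For each of them, choose a $k$-simplex
  of $K_x$ with the prescribed boundary. Take a neighbourhood $V_x$ so small that
  these simplices extend to sections with the prescribed boundaries, that $V_x$
  lies in some $U'_{\alpha(x)}$, and that $V_x$ meets $\overline{U'_\alpha}$ only
  if $x$ belongs to it. If $V_{x_0}\cap\dots\cap V_{x_k}$ is nonempty, then $x_0$
  belongs to every $\overline{U'_{\alpha(x_i)}}$. We use the section over
  $V_{x_0}$ that was chosen for the sequence $\alpha(x_0)\dots\alpha(x_k)$.
  Passing to a locally finite refinement completes the inductive step.

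  After the step $k=n$, pass to a refinement in which any $n+2$ distinct sets have
  empty intersection. Its ordered nerve is empty above degree $n$.
\end{proof}

Consider now a flexible Lagrangian of an ordered nerve. For each finite set $A$ of
indices, it provides a family $\Lambda_A\subset\Delta^A\times U_A$ with body
$W_A$, where $U_A=\bigcap_{\alpha\in A}U_\alpha$. If $A\subset B$, then
$\Lambda_A$ and $\Lambda_B$ agree over $\Delta^A\times U_B$.

Choose an identification $M\cong\Pi T^*N$, where $N$ is a supermanifold, and a
partition of unity $\{\varphi_\alpha\}$ subordinate to the cover and made of
functions on $N$. This is always possible with $N=X$, by Lemma~\ref{extension}.
Regard $\varphi$ as a point of a simplex, and put
\begin{equation*}
  H(\lambda,t,x)=\bigl((1-\lambda)t+\lambda\varphi(x),\,x\bigr), \qquad
  \lambda\in[0,1],\quad t\in\Delta^A,\quad x\in U_A\cap X .
\end{equation*}
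Near any point, $H$ is a smooth map into the body of a single
$\Delta^B\times U_B$. There $W_B$ is locally the zero set of a map $F$ to $\R^c$,
with $\p F/\p x$ surjective. Call $\varphi$ \textbf{generic} if $0$ is always a
regular value of $F\circ H$, over each open face of $[0,1]\times\Delta^A$,
including the interior.

\begin{lemma}
  \label{generic}
  For almost all sequences of real numbers $s_\alpha$, the partition of unity
  $\varphi^s_\alpha=e^{s_\alpha}\varphi_\alpha/\sum_\beta e^{s_\beta}\varphi_\beta$
  is generic.
\end{lemma}
\begin{proof}
  We use a product of Gaussian measures; locally only finitely many $s_\alpha$
  matter. Given $v\in T_xX$, put
  $\dot s_\alpha=-d\varphi_\alpha(v)/\varphi_\alpha(x)$ whenever
  $\varphi_\alpha(x)>0$. For the other indices, $d\varphi_\alpha$ vanishes at $x$,
  because $\varphi_\alpha\ge0$. The derivative of $\varphi^s(x)$ along
  $(v,\dot s)$ is therefore zero, and that of $F\circ H$ is $(\p F/\p x)(v)$. So
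  $F\circ H$, as a function of $s$ as well, is a submersion over each face. The
  lemma follows from the parametric transversality theorem.
\end{proof}

Let $\varphi$ be generic. Taking $\lambda=1$, we see that
\begin{equation*}
  Y=\{p\in M\mid(\varphi(p),p)\in\Lambda_B\}
\end{equation*}
is a closed submanifold of $M$ of dimension $d|c$. Here $B$ is chosen locally, to
contain the indices of the functions $\varphi_\alpha$ that do not vanish
identically. Denote the body of $Y$ by $W^\varphi$. In general $Y$ is not
Lagrangian. We correct it by a translation in the fibres of $\Pi T^*N$:
\begin{equation}
  \label{j}
  j:Y\longrightarrow M, \qquad j(p)=p+d\varphi^i\,\eta_i(\varphi(p),p) .
\end{equation}
The $\varphi^i$ are the components of $\varphi$ in affine coordinates $t^i$ on
$\Delta^B$. The formula does not depend on these coordinates or on $B$, since
$\eta$ is compatible with restriction to faces.

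\begin{lemma}
  \label{lagrangian}
  The map $j$ is a closed embedding, and its image $L^\varphi$ is a Lagrangian
  submanifold with body $W^\varphi$.
\end{lemma}
\begin{proof}
  Identify $Y$ locally with the zero set in $\Lambda_B$ of the functions
  $t^i-\varphi^i$. Their differentials are independent along $Y$, by genericity.
  The formula $\hat\jmath(t,p)=p+d\varphi^i\,\eta_i(t,p)$ extends $j$ to
  $\Lambda_B$. It adds $d\varphi^i\,\eta_i$ to the tautological one-form of
  $\Pi T^*N$, so by \eqref{eta},
  \begin{equation*}
    \hat\jmath^{\,*}\om=-d(dt^i\,\eta_i)+d(d\varphi^i\,\eta_i)
    =d(t^i-\varphi^i)\,d\eta_i .
  \end{equation*}
  Hence $j^*\om=0$.

  Suppose that $dj(v)=0$, where $v$ is tangent to $Y$ at a point of the body.
  Contracting the last equation with $v$ gives $d\eta_i(v)=0$ for all $i$. Since
  the odd functions $\eta_i$ vanish on the body, $dj(v)$ is then just $v$, regarded
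  as a tangent vector to $M$. So $v=0$, and $j$ is an immersion. On bodies it is
  the inclusion of $W^\varphi$, so it is a closed embedding. Its image is
  isotropic of dimension $d|n-d$, and hence Lagrangian.
\end{proof}

Outside the supports of the $\varphi_\beta$, $\beta\ne\alpha$, the Lagrangian
$L^\varphi$ coincides with the local gauge condition $L_\alpha$. If $N$ and the
flexible Lagrangian are graded and $\varphi$ has ghost number $0$, then $\eta$ has
ghost number $-1$ by its uniqueness, and $L^\varphi$ is graded too.

\begin{theorem}
  \label{glue}
  For every flexible Lagrangian of a hypercover $M_\bull$ of $M$, there are an
  oriented Lagrangian submanifold $L\subset M$, closed as a subset, and a chain map
  \begin{equation*}
    R:\Tot_c\Om^{1/2}(M_\bull)\longrightarrow\Om^{1/2}_c(M)
  \end{equation*}
  with $R\,\pi^*\sigma=\sigma$, such that on all cocycles,
  \begin{equation*}
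    \T(\sigma)=\int_LR\,\sigma .
  \end{equation*}
  For the \v{C}ech nerve of a countable locally finite cover, one may take
  $L=L^\varphi$ for any generic partition of unity.
\end{theorem}
\begin{proof}
  Pull back the splittings from $M$. Let $g:\CU_\bull\to M_\bull$ be the map of
  Lemma~\ref{refine}, or the inclusion of the ordered nerve in the \v{C}ech nerve.
  If $w$ is a normalized weight for $\CU_\bull$, then $g_!w$ is one for $M_\bull$,
  and the two partition functions correspond under $g^*$. By
  Theorem~\ref{existence}, we may therefore assume that $M_\bull=\CU_\bull$.

  Take $\varphi$ generic. A compatible sequence of forms $a$ pulls back along
  $x\mapsto(\varphi(x),x)$ to a form $\varphi^*a$ on $X$. Using \eqref{iso}, define
  \begin{equation*}
    R(a\cdot u)=(\varphi^*a)\cdot u .
  \end{equation*}
  This is a chain map, and it is the identity on half-forms pulled back from $M$.

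  Let $V_k\subset[0,1]\times\Delta^k\times X_k$ be the inverse image under $H$ of
  the bodies $W_B$. By genericity, it is a closed submanifold with corners,
  transverse to all faces. Its faces are $W_k$ at $\lambda=0$, the product
  $\Delta^k\times\pi^{-1}(W^\varphi)$ at $\lambda=1$, and the pull-backs of
  $V_{k-1}$ along the $d_i$. The orientation of the fibres of $W_B$ identifies the
  orientation line of its normal bundle with that of $X$. Pulling back this
  identification orients $W^\varphi$ and $V_k$, with the parameters placed first.
  The faces of $V_k$ then carry the same signs as the faces of
  $[0,1]\times\Delta^k$.

  Let $\sigma=a\cdot u$ be a cocycle, and put
  \begin{equation*}
    z_k(\lambda)=\int_{V_k|_\lambda}w_k\wedge H^*a \quad(\lambda=0,1), \qquad
    c_k=\int_{V_k}dw_k\wedge H^*a .
  \end{equation*}
  The forms $H^*a$ are closed and compatible, and the integrands have compact
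  support. Stokes's Theorem gives \eqref{telescope} once more, so
  \begin{equation*}
    \sum_k(-1)^kz_k(0)=\sum_k(-1)^kz_k(1) .
  \end{equation*}
  By \eqref{value}, the left side is $\hbar^{-d}\,\T(\sigma)$. At $\lambda=1$, the
  integrand $w_k\wedge\varphi^*a$ contains no $dt^i$, so $z_k(1)=0$ for $k>0$.
  Since $w$ is normalized, we conclude that
  \begin{equation}
    \label{period}
    \T(\sigma)=\hbar^d\int_{W^\varphi}\varphi^*a .
  \end{equation}
  Finally, apply \eqref{value} to the single Lagrangian $L^\varphi$, taking
  $M_0=M$, $M_k=\emptyset$ for $k>0$, and $w_0=1$. It shows that the right side of
  \eqref{period} equals $\int_{L^\varphi}R\,\sigma$.
\end{proof}

\begin{corollary}
  The class of $W^\varphi$ in the Borel--Moore homology $H_d^{BM}(X;\R)$ depends
  only on the flexible Lagrangian. Two flexible Lagrangians of $M_\bull$ of the
  same dimension have the same partition function on all cocycles if and only if
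  their classes agree. The classes that occur are exactly those of properly
  embedded oriented submanifolds of $X$.
\end{corollary}
\begin{proof}
  For forms pulled back from $X$, equation \eqref{period} shows that $\T$
  determines the pairing of $W^\varphi$ with $H^d_c(X)$, and hence its class.
  Conversely, by Lemma~\ref{generic} we may use the same $\varphi$ for two flexible
  Lagrangians, and then \eqref{period} shows that the class determines $\T$. Every
  properly embedded oriented submanifold is the body of its conormal bundle.
\end{proof}

A useful gauge condition should also make the action non-degenerate. The
construction preserves this property when the partition of unity is gauge
invariant.

\begin{proposition}
  Let $S$ be an even function on $M$ with $(S,S)=0$, and let $\varphi$ be generic,
  with $(S,\varphi_\alpha)=0$ for all $\alpha$. Then $j^*S=S|_Y$. Let
  $p\in W^\varphi$ be a critical point of $S$. If the Hessian of $S$ at $p$ is
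  non-degenerate on $L_{\varphi(p)}$, then it is non-degenerate on $L^\varphi$.
\end{proposition}
\begin{proof}
  The translation \eqref{j} is generated by the Hamiltonian vector fields of the
  $\varphi^i$, which annihilate $S$. This proves the first statement.

  Let $G\subset T_pM$ be the kernel of the Hessian. It is the kernel of the
  linearization of the vector field $(S,-)$, and $G^\perp$ is the image. The master
  equation gives $G^\perp\subset G$. Counting dimensions, we see that the Hessian
  is non-degenerate on a Lagrangian subspace if and only if this subspace meets
  $G$ trivially, and that in this case $G=G^\perp$. Differentiating
  $(S,\varphi^i)=0$ at $p$ shows that the Hamiltonian vector of $\varphi^i$ lies in
  $G$. Hence $d\varphi^i$ vanishes on $G$.

  Suppose that $v\in T_pY$ and $dj(v)\in G$. The vector $dj(v)-v$ is a combination
  of these Hamiltonian vectors, so $v\in G$. Then $d\varphi(v)=0$, so $v$ is
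  tangent to $L_{\varphi(p)}$. It follows that $v=0$.
\end{proof}

\section{Application to an orbifold}

In this section, we show that Theorem~\ref{glue} does not extend to orbifolds. The
idea is to use different fixed points at different primes, as in the construction
by Conner and Floyd of periodic maps without fixed points \cite{CF}.

Let $G=\langle a,b\mid[a,b]^6\rangle$, acting on the hyperbolic plane $\HH$ as a
cocompact Fuchsian group. The quotient $Q$ is a torus with one cone point. This
is the image of a point $o\in\HH$ with stabilizer $\Gamma=\Z/6$. Let
$X_\bull=G^\bull\times\HH$ be the nerve of the action groupoid, and
$M_\bull=\Pi T^*X_\bull$. We have $|X_\bull|=EG\times_G\HH$, where $EG$ is the
contractible complex with $k$-simplices $G^{k+1}$. Theorem~\ref{existence}
applies, and $u$ is a cocycle.

\begin{theorem}
  There is a flexible Lagrangian of $M_\bull$ with $\T(u)\in\frac12+\Z$. Every
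  ordinary Lagrangian of $M_\bull$ has $\T(u)\in\{0,\pm\frac16\}+\Z$.
\end{theorem}
\begin{proof}
  For an ordinary Lagrangian, \eqref{value} gives $\T(u)=0$ unless $d=0$. If $d=0$,
  the body is a $G$-invariant discrete set of points with signs, and
  $\T(u)=\sum\pm w_0(x)$. Each free orbit contributes $\pm1$, and the orbit of $o$
  contributes $\pm\frac16$.

  Let $\HH^+=\HH\cup\{\infty\}\cong S^2$. We construct an equivariant map
  $f:EG\to\HH^+$, that is, a section of a bundle over $BG$ with fibre $\HH^+$. Over
  $B(\Z/2)$ take the section $o$, and over $B(\Z/3)$ the section $\infty$. Join
  these two spaces by an arc, and extend the section along it. The resulting space
  maps to $B\Gamma$ by an isomorphism on integral homology. The fibre is simply
  connected, and $G$ acts trivially on its homotopy groups, since it acts through
  the connected group $\mathrm{PSL}_2(\R)$. All obstructions to extending the
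  section over $B\Gamma$ therefore vanish. Up to homotopy, $BG$ is obtained from
  $B\Gamma$ by attaching two $1$-cells and a $2$-cell, so the section extends over
  $BG$.

  Proceeding by induction over the orbits of simplices, we approximate $f$ on
  $f^{-1}(\HH)$ by an equivariant map that is smooth on each simplex, moving values
  by a hyperbolic distance less than $1$. This preserves continuity at $\infty$
  and the homotopy class. The graph of $f$ over $f^{-1}(\HH)$ now gives compatible
  closed submanifolds $W_k\subset\Delta^k\times X_k$, which are \'etale over
  $\Delta^k$. Orient their points positively. The conormal bundles of the fibres
  form a flexible Lagrangian of dimension $0|2$.

  Pull back the Thom class of the diagonal in $EG\times_G(\HH\times\HH^+)$ along
  $(e,x)\mapsto(e,x,f(e))$. We obtain a class $\tau\in H^2(|X_\bull|;\Z)$. Define
  $\deg\tau\in\mathbb{Q}$ using the isomorphism
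  $H^2(|X_\bull|;\mathbb{Q})\cong H^2(Q;\mathbb{Q})$. We claim that
  $\T(u)=\pm\deg\tau$.

  Choose a torsion-free subgroup $G'\subset G$ of finite index $m$. The nerve
  $X'_\bull\subset X_\bull$ of its action groupoid is a hypercover of the closed
  surface $\Sigma=\HH/G'$. A normalized weight for $X'_\bull$, divided by $m$, is a
  normalized weight for $X_\bull$. By \eqref{period}, $m\,\T(u)$ is the signed
  number of points of $W^\varphi\subset\Sigma$. These points are the transverse
  intersections of the graph of $f$ with the section $\Sigma\to|X'_\bull|$ defined
  by the refinement and by $\varphi$. Their signed number is
  $\pm\langle\tau,[\Sigma]\rangle=\pm m\deg\tau$, proving the claim.

  Restrict $\tau$ to $B\Gamma=EG\times_\Gamma\{o\}$. On $B(\Z/3)$ it vanishes. On
  $B(\Z/2)$ it is the Euler class of rotation of the plane by the angle $\pi$,
  which is nonzero. So $\tau|_{B\Gamma}$ has order $2$. Collapsing $B\Gamma$ gives a
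  space homotopy equivalent to $Q$, and an exact sequence
  \begin{equation*}
    H^2(Q;\Z)\longrightarrow H^2(|X_\bull|;\Z)\longrightarrow H^2(B\Gamma;\Z) .
  \end{equation*}
  Hence $2\deg\tau$ is an integer. If $\deg\tau$ were an integer, then $\tau$ would
  differ from a class pulled back from $Q$ by a torsion class. But
  $H^2(|X_\bull|;\Z)$ is torsion-free, because $H_1(G;\Z)=\Z^2$. This would force
  $\tau|_{B\Gamma}=0$, a contradiction.
\end{proof}

The families in this example are not products, since the point $f(t)$ may escape
to infinity. The obstruction is one of integrality: it disappears if Lagrangians
may be counted with multiplicities.

\end{document}
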